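\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{defi}[lemma]{\bf Definition}
\newtheorem{prop}[lemma]{\bf Proposition}
\newtheorem{thm}[lemma]{\bf Theorem}
\newtheorem{cor}[lemma]{\bf Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\title[]{On semifield planes with a unitary polarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture going back to Hughes states that the collineation group of a finite non-Desarguesian semifield plane is solvable. We prove it for all planes that admit a unitary polarity, in every characteristic and with no hypothesis on the nuclei. As a consequence, it holds for every commutative semifield plane with a Baer involution. We also prove that the unitary polarities of a finite semifield plane form at most two conjugacy classes, and at most one if the order of the plane is even or the order of the middle nucleus is not a square. Both results come from a restriction on the product of two unitary polarities.
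\end{abstract}

\maketitle

\setlength{\parskip}{2mm}

\section{Introduction}

Let $p$ be a prime and let $U$, $W$ be $\F_p$-vector spaces of the same finite dimension $n \geqslant 1$. A presemifield of order $p^n$ is a bilinear map $\circ: U \times U \to W$ such that $x \circ y \neq 0$ whenever $x,y \neq 0$. It is a semifield if $U=W$ and there is an identity element. An isotopism from $\circ$ to a presemifield $\ast$ is a triple $(A,B,C)$ of linear bijections with $Ax \ast By = C(x \circ y)$, and every presemifield is isotopic to a semifield. The isotopisms from $\circ$ to itself form the autotopism group $G$.

A presemifield coordinatizes a projective plane $\Pi$, called a semifield plane. Its points are $(x,w)$, $(y)$ and $(\infty)$, and its lines are $[y,v]$, $[x]$ and $[\infty]$, where $x,y \in U$ and $v,w \in W$. The line $[y,v]$ consists of $(y)$ and the points $(x,w)$ with $x \circ y = w+v$. The line $[x]$ consists of $(\infty)$ and the points with first coordinate $x$, and $[\infty]$ consists of $(\infty)$ and the points $(y)$. An autotopism acts by $(x,w) \mapsto (Ax,Cw)$ and $[y,v] \mapsto [By,Cv]$. We need the following classical facts, for which see \cite{Knuth} and \cite[Chapter VIII]{HP}. An isomorphism between semifield planes that matches the three points $(0,0)$, $(0)$, $(\infty)$ is induced by an isotopism. If $\Pi$ is not Desarguesian, then every collineation fixes $(\infty)$ and $[\infty]$, every correlation interchanges them, and $\Aut(\Pi) = E \rtimes G$. Here $E$ is a $p$-group which is transitive on the flags made of a point off $[\infty]$ and a line not through $(\infty)$.

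A polarity is a correlation of order $2$, and a point is absolute if it lies on its image. A polarity of a plane of order $N$ has at least $N+1$ absolute points \cite{Baer} and at most $N^{3/2}+1$ \cite{Seib}. It is called unitary if it has exactly $N^{3/2}+1$. Let $\widehat{G}$ be the group consisting of $G$ and of all the correlations
\begin{equation} \label{corr}
(x,w) \mapsto [Ax,Cw], \quad [y,v] \mapsto (By,Cv), \quad \mbox{where } By \circ Ax = C(x \circ y)
\end{equation}
and $A,B,C$ are linear bijections. Then $|\widehat{G}:G| \leqslant 2$, and $\widehat{G}$ acts on $W$ through $C$. We say that a linear map $T$ is \emph{balanced} if $T^2=1$ and its fixed space $\Fix(T)$ has half the dimension of the whole space. In that case $\Fix(T)$ is also the image of $1+T$. The description of polarities that follows is essentially Ganley's \cite{GanleyPol}.

\begin{prop} \label{normalform}
Every polarity of a non-Desarguesian semifield plane $\Pi$ is conjugate under $\Aut(\Pi)$ to an involution of $\widehat{G} \setminus G$. Such an involution is a unitary polarity if and only if it is balanced on $W$.
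\end{prop}

\begin{proof}
The point $(\infty)$ is absolute. Let $P$ be another absolute point. The polar line of an absolute point contains no other absolute point, so $P$ is off $[\infty]$ and its polar line misses $(\infty)$. After conjugating by an element of $E$, we may assume that the polarity interchanges $(0,0)$ with $[0,0]$, and hence $(0)$ with $[0]$. The map $(x,w) \mapsto [x,w]$, $[y,v] \mapsto (y,v)$ is a duality from $\Pi$ to the plane of the opposite multiplication. The polarity differs from it by an isotopism, so it has the form \eqref{corr}.

A correlation \eqref{corr} is an involution when $B=A^{-1}$ and $C^2=1$. Passing to the isotopic multiplication $x \circ Ay$, we may then assume that $A=B=1$. Writing $\delta$ for $C$, we get
\begin{equation} \label{herm}
y \circ x = \delta(x \circ y) \quad \mbox{for all } x,y \in U.
\end{equation}
The absolute points other than $(\infty)$ are the solutions $(x,w)$ of $x \circ x = w + \delta w$. Note that $x \circ x \in \Fix(\delta)$. If $p$ is odd, there are $p^n |\ker(1+\delta)|$ solutions and the claim follows.

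Let $p=2$, put $W_0=(1+\delta)W$ and $r = \dim W_0 \leqslant n/2$. The map $x \mapsto x \circ x + W_0$ is additive. Let $U_0$ be its kernel, so that there are $2^{n-r}|U_0|$ solutions. On $U_0$ the map $x \mapsto x \circ x$ is a system of $r$ quadratic forms with no common nontrivial zero, so $\dim U_0 \leqslant 2r$ by the Chevalley--Warning theorem. Thus there are at most $2^{n+r}$ solutions, and a unitary polarity has $r=n/2$. Conversely, if $r=n/2$ then $W_0=\Fix(\delta)$ and $U_0=U$, which gives $2^{3n/2}$ solutions.
\end{proof}

So the planes we are interested in are those coordinatized by the following presemifields.

\begin{defi}[Hermitian presemifields]
A presemifield is called Hermitian if it satisfies \eqref{herm} for some balanced involution $\delta$ of $W$.
\end{defi}

Equivalently, $W$ can be identified with a field $\F_{q^2}$ in such a way that $y \circ x = (x \circ y)^q$. For instance, suppose that $\circ$ is commutative and has an autotopism $(A,A,C)$ of order $2$ with $C$ balanced. Then the isotope $x \circ Ay$ is Hermitian. This applies to every commutative presemifield on $\F_{q^2}$ whose multiplication is a polynomial with coefficients in $\F_q$. It also applies to the Dickson semifields, where it produces Ganley's unitals \cite{GanleyUnital}. Other examples are the twisted fields $x^{\gamma}y^q + c\,x y^{q\gamma}$ on $\F_{q^2}$, where $\gamma$ is a field automorphism, $c^{q+1}=1$ and $-c$ is not of the form $u^{\gamma}/u$. Here $\delta w = cw^q$.

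A conjecture going back to Hughes states that the collineation group of every finite non-Desarguesian semifield plane is solvable, or equivalently that $G$ is solvable. See \cite[Chapter VIII, Section 6]{HP} and \cite[Problem 11.76]{Kourovka}. Burmester and Hughes \cite{BH} proved it when the dimension over one of the nuclei is odd, and Ganley \cite{GanleyBaer} proved it for planes of order $2^n$ with $n$ not divisible by $4$. Autotopism groups have also been studied for explicit families, among them Knuth's semifields \cite{HK}, the cyclic semifields \cite{Dempwolff,SZ} and a large family of commutative semifields \cite{KLT}. Kravtsova \cite{Kravtsova} considered subgroups isomorphic to $A_5$ in odd order. These results depend on the parity of a dimension, on a formula for the multiplication, or on the choice of one nonsolvable subgroup. Our main result needs none of these.

\begin{thm} \label{main}
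Let $\Pi$ be a finite non-Desarguesian semifield plane that admits a unitary polarity. Then the full collineation group of $\Pi$ is solvable.
\end{thm}

Recall that a Baer involution is a collineation of order $2$ whose fixed points and lines form a subplane.

\begin{cor} \label{commutative}
Let $\Pi$ be a non-Desarguesian plane coordinatized by a finite commutative semifield. If $\Pi$ has a Baer involution, then its full collineation group is solvable.
\end{cor}

The six planes obtained from $\Pi$ by Knuth's operations \cite{Knuth} have isomorphic autotopism groups, so it is enough that one of them satisfies the hypothesis.

We do not prove the conjecture in general. The polarity is needed in Lemma \ref{elliptic}, where a sum of signs takes the least possible value, so that all of them are negative. This uses the fact that $\Fix(\delta)$ has dimension exactly $n/2$, and we have no substitute for other polarities or for planes without polarities.

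A unitary polarity of a Desarguesian plane is unique up to conjugacy, and one may ask how far this persists in other planes. Knarr and Stroppel \cite{KS} proved uniqueness for the Coulter--Matthews planes of square order, which are not semifield planes. The unitary polarities of the Dickson planes and their centralizers are studied in \cite{HLTW,HTW}. We obtain a bound that holds for all semifield planes.

\begin{thm} \label{classes}
The unitary polarities of a finite non-Desarguesian semifield plane form at most two conjugacy classes under the full collineation group. They are all conjugate if the order of the plane is even, or if the order of the middle nucleus is not a square.
\end{thm}

We do not know whether two classes can occur.

Section \ref{section_autotopisms} collects the facts about autotopisms and finite groups that we need. In Section \ref{section_polarities} we study the quadratic forms attached to a unitary polarity and the product of two such polarities. Theorem \ref{main} and Corollary \ref{commutative} are proved in Section \ref{section_main}, and Theorem \ref{classes} in Section \ref{section_classes}. We use the Feit--Thompson theorem and Glauberman's $Z^{\ast}$-theorem, but not the classification of the finite simple groups.

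\section{Autotopism groups} \label{section_autotopisms}

Throughout this section $\circ$ is an arbitrary presemifield, possibly a field. We start with a well-known description of the involutions of $G$.

\begin{lemma} \label{involutions}
Let $g=(A,B,C) \in G$ be an involution. Then one of the following holds.
\begin{enumerate}
\item $A$, $B$ and $C$ are balanced.
\item $p$ is odd and $g$ is one of $(-1,-1,1)$, $(-1,1,-1)$, $(1,-1,-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x \neq 0$ and $Ax=\varepsilon x$ with $\varepsilon = \pm 1$, then the bijection $y \mapsto x \circ y$ shows that $C$ is similar to $\varepsilon B$. The same holds with $A$ and $B$ interchanged.

Let $p$ be odd. If $A \neq \pm 1$, then $C$ is similar to both $B$ and $-B$, so $B$ and $C$ are balanced. In particular $B \neq \pm 1$, and by symmetry $A$ is balanced. The case $B \neq \pm 1$ is the same, and the remaining case gives (2).

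Let $p=2$. Both $A$ and $B$ fix nonzero vectors, so $A$, $B$, $C$ are similar. Their fixed spaces have a common dimension $d$ with $n/2 \leqslant d < n$. Choose $x \notin \Fix(A)$. If $y \in \Fix(B)$ and $x \circ y \in \Fix(C)$, then $(Ax-x) \circ y=0$, so $y=0$. Hence $x \circ \Fix(B)$ meets $\Fix(C)$ trivially, and $2d \leqslant n$.
\end{proof}

The involutions in (1) are the Baer involutions of $G$, and those in (2) are homologies.

Let $M$ be the set of all $m \in \End(U)$ for which there is an $m' \in \End(U)$ with
$$mx \circ y = x \circ m'y \quad \mbox{for all } x,y \in U.$$
The map $m'$ is determined by $m$, and $M$ is a subring of $\End(U)$. If $m$ is singular then $m'=0$, and hence $m=0$. So $M$ is a field by Wedderburn's theorem. It is the middle nucleus of the presemifield. The kernel of the action of $G$ on $W$ is
$$K = \{(m,(m')^{-1},1)\ :\ 0 \neq m \in M\},$$
a cyclic normal subgroup of $\widehat{G}$. If $g=(A,B,C) \in G$, then conjugation by $A$ is a field automorphism of $M$, and it is trivial exactly when $g \in C_G(K)$. In that case $A$ is linear over $M$ and $B$ is linear over $M'=\{m' : m \in M\}$. Taking determinants over these fields, we obtain a homomorphism
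$$\Delta: C_G(K) \to M^{\ast} \times (M')^{\ast}, \qquad (A,B,C) \mapsto (\det A, \det B).$$
The next lemma is the theorem of Burmester and Hughes \cite{BH} for the middle nucleus. We prove it because we also need the statement about $\Delta$.

\begin{lemma} \label{odddim}
If $\dim_M U$ is odd, then $\ker \Delta$ has odd order and $G$ is solvable.
\end{lemma}

\begin{proof}
Let $(A,B,C)$ be an involution of $C_G(K)$. Since $\Fix(A)$ is an $M$-subspace, $A$ is not balanced. So $p$ is odd and one of $A$, $B$ equals $-1$, which has determinant $-1$. Thus $\ker \Delta$ has odd order, and it is solvable by the Feit--Thompson theorem \cite{FT}. The groups $C_G(K)/\ker \Delta$ and $G/C_G(K) \leqslant \Aut(K)$ are abelian.
\end{proof}

For a finite group $H$, let $O(H)$ be its largest normal subgroup of odd order.

\begin{thm}[Glauberman's $Z^{\ast}$-theorem \cite{Glauberman}] \label{zstar}
Let $t$ be an involution of a finite group $H$, and suppose that the product of $t$ with each of its conjugates has odd order. Then $tO(H)$ is central in $H/O(H)$, and hence $H=O(H)C_H(t)$.
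\end{thm}

\begin{lemma} \label{perfect}
Let $X$ be a nontrivial finite perfect group.
\begin{enumerate}
\item Suppose that $X$ acts by automorphisms on a finite group $R$ and normalizes a cyclic subgroup $R_0$ of index at most $2$. Then $X$ centralizes $R$.
\item Suppose that $X$ has at most one involution. Then $X$ is generated by its subgroups isomorphic to $Q_8$, and some element of $X$ induces an automorphism of order $3$ on one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1. We have $[R_0,X]=1$ because $\Aut(R_0)$ is abelian, and $[R,X] \leqslant R_0$. The three subgroups lemma gives $[R,X']=1$.

Part 2. Every $2$-subgroup of $X$ is cyclic or generalized quaternion \cite[Theorem 6.11]{Isaacs}. By the Feit--Thompson theorem, $X$ has no normal $2$-complement. Frobenius' theorem \cite[Theorem 5.26]{Isaacs} then gives a $2$-subgroup $Q$ such that $N_X(Q)/C_X(Q)$ is not a $2$-group. The only possibility is $Q \cong Q_8$, with an induced automorphism of order $3$. So the Sylow $2$-subgroups of $X$ are generalized quaternion, and they are generated by their subgroups isomorphic to $Q_8$. All such subgroups of $X$ therefore generate a normal subgroup of odd index. The quotient is perfect of odd order, hence trivial.
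\end{proof}

\section{Unitary polarities} \label{section_polarities}

From now on, a unitary polarity of a presemifield means an involution of $\widehat{G} \setminus G$ that is balanced on $W$. As in the proof of Proposition \ref{normalform}, any given one can be brought to the form $(x,w) \mapsto [x,\delta w]$ by an isotopy. In this section the presemifield is Hermitian, and $\delta$ denotes both this polarity and its action on $W$. Conjugation by $\delta$ is given by
$$\delta (A,B,C) \delta = (B,A,\delta C \delta).$$
Thus the elements of $C_G(\delta)$ have the form $(A,A,C)$, and the elements inverted by $\delta$ have the form $(A,A^{-1},C)$. In both cases $C$ is determined by $A$, since the products span $W$. Applying $\delta$ to the identity that defines $M$, we find that $m' \in M$ and $m''=m$. So $m \mapsto m'$ is an automorphism of $M$ of order at most $2$. These remarks use only \eqref{herm}, so they are also valid for commutative presemifields.

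Put $W^+ = \Fix(\delta) = (1+\delta)W$ and $f(x) = x \circ x \in W^+$. For $a$ in the dual space $W^{\ast}$, let
$$\beta_a(x,y) = a(x \circ y).$$
This bilinear form is nondegenerate whenever $a \neq 0$. If $p$ is odd, write $W^{\ast}_{\pm} = \{a \in W^{\ast} : a\delta = \pm a\}$. Both spaces have dimension $n/2$. The form $\beta_a$ is symmetric for $a \in W^{\ast}_+$ and alternating for $a \in W^{\ast}_-$.

A nondegenerate quadratic form on $U$ is elliptic if it does not vanish on any subspace of dimension $n/2$. The computation in the next lemma is familiar from the theory of vectorial bent functions, see \cite{KP}.

\begin{lemma} \label{elliptic}
For every nonzero linear functional $a$ on $W^+$, the quadratic form $x \mapsto a(f(x))$ is nondegenerate and elliptic.
\end{lemma}

\begin{proof}
The polar form is $\beta_b$ with $b=a(1+\delta) \neq 0$, so it is nondegenerate. Let $\zeta$ be a primitive complex $p$-th root of unity. Since $n$ is even,
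$$\sum_{x \in U} \zeta^{a(f(x))} = \varepsilon_a p^{n/2},$$
where $\varepsilon_a=-1$ if the form is elliptic and $\varepsilon_a=1$ otherwise. Now sum over all $p^{n/2}$ functionals on $W^+$, including zero. The only zero of $f$ is $x=0$, so
$$p^{n/2} = p^n + p^{n/2} \sum_{a \neq 0} \varepsilon_a.$$
Hence the $p^{n/2}-1$ signs add up to $1-p^{n/2}$, and each of them is $-1$.
\end{proof}

In particular, for odd $p$ the form $\beta_a(x,x)$ is elliptic whenever $0 \neq a \in W^{\ast}_+$. We will combine this with two facts of linear algebra.

\begin{lemma} \label{adjoint}
Let $p$ be odd, let $\beta$ be a nondegenerate bilinear form on $U$ and let $T \in \GL(U)$. Put $F=\F_p[T]$.
\begin{enumerate}
\item Suppose that $\beta$ is symmetric and elliptic, that $\beta(Tx,y) = -\beta(x,Ty)$ and that $F_0=\F_p[T^2]$ is a field. Then $F$ is a field, $[F:F_0]=2$ and $\dim_F U$ is odd.
\item Suppose that $\beta$ is alternating, that $\beta(Tx,y) = \beta(x,Ty)$ and that $F$ is a field. Then $\dim_F U$ is even.
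\end{enumerate}
\end{lemma}

\begin{proof}
Part 1. The elements of $F_0$ are self-adjoint. Suppose that $T^2=c^2$ with $c \in F_0$, so that $U = \ker(T-c) \oplus \ker(T+c)$. For $x,y \in \ker(T-c)$ we have
$$\beta(cx,y) = -\beta(x,Ty) = -\beta(cx,y).$$
Thus $\ker(T-c)$ is totally isotropic, and so is $\ker(T+c)$. One of them has dimension at least $n/2$, a contradiction.

Therefore $F$ is a quadratic field extension of $F_0$, and taking adjoints induces the nontrivial automorphism of $F$ over $F_0$. Define $h: U \times U \to F$ by
$$\Tr_{F/\F_p}(e\,h(x,y)) = \beta(ex,y) \quad \mbox{for all } e \in F.$$
Then $h$ is a nondegenerate Hermitian form. If $\dim_F U$ were even, $h$ would have a totally isotropic subspace of half the dimension, and so would $\beta$.

Part 2. The same formula now defines a nondegenerate alternating $F$-bilinear form on $U$.
\end{proof}

The next lemma is a linear version of a result of Seib \cite{Seib} on the Baer involutions that commute with a unitary polarity.

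\begin{lemma} \label{seib}
If $(A,A,C) \in C_G(\delta)$ is a Baer involution, then $C=\delta$ on $W$.
\end{lemma}

\begin{proof}
The map $f$ sends $\Fix(A)$ into $W^+ \cap \Fix(C)$. If this were a proper subspace of $W^+$, one of the forms in Lemma \ref{elliptic} would vanish on $\Fix(A)$, which has dimension $n/2$. Comparing dimensions, we get $\Fix(C)=W^+$. For odd $p$ this finishes the proof, because $C$ and $\delta$ are commuting involutions with the same fixed space.

Let $p=2$. Products of elements of $\Fix(A)$ lie in $W^+$, so $\circ$ is commutative on $\Fix(A)$. Hence $f$ is additive and injective on $\Fix(A)=(1+A)U$, and it maps this space onto $W^+$. For $x \in U$ put $w_x = x \circ Ax$. Then $Cw_x = Ax \circ x = \delta w_x$. Moreover $f(Ax) = Cf(x) = f(x)$, so
$$f(x+Ax) = (1+\delta)w_x.$$
It follows that the vectors $(1+\delta)w_x$ exhaust $(1+\delta)W$. So $W$ is spanned by the $w_x$ together with $\ker(1+\delta)=W^+$, and $C$ agrees with $\delta$ on all of these vectors.
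\end{proof}

We can now prove the restriction on which both of our theorems rest.

\begin{prop} \label{product}
Let $\delta, \delta_1 \in \widehat{G}$ be unitary polarities, and suppose that the order of $\rho=\delta\delta_1$ is a power of $2$.
\begin{enumerate}
\item If $p=2$, then $\rho=1$.
\item If $p$ is odd, then either $\rho \in K$, or $\dim_M U$ is odd and $\rho \in C_G(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Every element $\delta\rho^k$ is conjugate in $\langle \delta,\delta_1 \rangle$ to $\delta$ or to $\delta_1$, so it is a unitary polarity.

Part 1. If $\rho \neq 1$, let $\sigma$ be the involution of $\langle \rho \rangle$. It commutes with $\delta$, and it is a Baer involution by Lemma \ref{involutions}. By Lemma \ref{seib}, $\delta\sigma$ acts trivially on $W$. This is impossible because $\delta\sigma$ is unitary.

Part 2. Assume that $\rho \notin K$. Let $\sigma=(T,T^{-1},D)$ be a power of $\rho$ such that $D$ has order $2$. Then $D$ commutes with $\delta$, and
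\begin{equation} \label{move}
Tx \circ y = D(x \circ Ty).
\end{equation}
Since $\sigma^2 \in K$, we have $T^2 \in M$, so $\F_p[T^2]$ is a field. For signs $\varepsilon,\eta$, let $d_{\varepsilon\eta}$ be the dimension of
$$W^{\ast}_{\varepsilon\eta} = \{a \in W^{\ast}\ :\ a\delta = \varepsilon a,\ aD = \eta a\}.$$
Both $\delta$ and $\delta D$ are balanced, which gives
$$d_{++}+d_{+-} = d_{-+}+d_{--} = d_{++}+d_{--} = n/2.$$
Hence $d_{+-}=d_{--}$ and $d_{++}=d_{-+}$.

Since $D \neq 1$, there is a nonzero $a \in W^{\ast}_{+-}$. The form $\beta_a$ is symmetric and elliptic, and $T$ is skew-adjoint for it by \eqref{move}. By Lemma \ref{adjoint}(1), $F=\F_p[T]$ is a field and $\dim_F U$ is odd. A nonzero $b \in W^{\ast}_{-+}$ would give a nondegenerate alternating form $\beta_b$ for which $T$ is self-adjoint, contradicting Lemma \ref{adjoint}(2). So $d_{++}=d_{-+}=0$, that is, $D=-1$.

Now \eqref{move} shows that $T \in M$. Thus $F$ is a subfield of $M$, and both $\dim_M U$ and $[M:F]$ are odd. The automorphism of $M$ induced by $\rho$ has $2$-power order, and it fixes $F$ pointwise because $\rho$ commutes with $\sigma$. It is therefore trivial, which means that $\rho \in C_G(K)$.
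\end{proof}

\section{Proof of Theorem \ref{main}} \label{section_main}

Since $\Aut(\Pi)=E \rtimes G$ with $E$ a $p$-group, Proposition \ref{normalform} reduces Theorem \ref{main} to the following statement.

\begin{thm} \label{mainalg}
The autotopism group of a Hermitian presemifield is solvable.
\end{thm}

Suppose that this is false, and take a counterexample of least order. By Lemma \ref{odddim}, $\dim_M U$ is even. We keep the notation of Section \ref{section_polarities}.

\subsection{Step 1} $C_G(\delta)$ contains a nontrivial perfect subgroup $X$.

\begin{proof}
Let $\delta_1$ be a conjugate of $\delta$ in $\widehat{G}$, and write the order of $\rho=\delta\delta_1$ as $2^ak$ with $k$ odd. Then $\rho^k$ is a $2$-element, and it is the product of the unitary polarities $\delta$ and $\delta\rho^k$. By Proposition \ref{product}, $\rho^k \in K$. So Theorem \ref{zstar} applies to the involution $\delta K$ of $H=\widehat{G}/K$, and $H=O(H)C_H(\delta K)$.

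The group $H$ is not solvable, while $O(H)$ is solvable by the Feit--Thompson theorem. Hence the preimage of $C_H(\delta K)$ in $\widehat{G}$ is not solvable. Let $X$ be the last term of its derived series. Then $X$ is a nontrivial perfect subgroup of $G$ that normalizes $K$ and $K\langle \delta \rangle$. It centralizes $\delta$ by Lemma \ref{perfect}(1).
\end{proof}

The elements of $X$ have the form $(B,B,D)$, and we identify $X$ with its image in $\GL(U)$.

\subsection{Step 2} $X$ contains no Baer involution. Consequently $p$ is odd and $-1$ is the only involution of $X$.

\begin{proof}
Suppose that $\tau=(A,A,C) \in X$ is a Baer involution. By Lemma \ref{seib}, $C=\delta$ on $W$. The elements of $C_G(\delta)$ that act on $W$ as $1$ or as $\delta$ form a normal subgroup of $C_G(\delta)$, in which the cyclic group $C_K(\delta)$ has index $2$. By Lemma \ref{perfect}(1), $X$ centralizes $\tau$.

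Put $U_1=\ker(A-1)$ and $U_2=\ker(A+1)$. These spaces have dimension $n/2$, and they coincide if $p=2$. The multiplication restricts to a presemifield $U_i \times U_i \to W^+$, which is commutative by \eqref{herm}. Let $X_i$ be the perfect group of autotopisms that $X$ induces on it.

We claim that $X_i$ contains no Baer involution of this presemifield. If $(B,B,D)$ were one, then $x \circ By$ would be a Hermitian presemifield of order $p^{n/2}$ isotopic to it. By minimality $X_i$ would be solvable, hence trivial, which is absurd.

Let $p=2$. By Lemma \ref{involutions}, $X_1$ has odd order, so it is trivial. The map $1+A$ induces an isomorphism of $X$-modules $U/U_1 \cong U_1$. Thus $X$ acts trivially on both $U_1$ and $U/U_1$, so it is a $2$-group, a contradiction.

Let $p$ be odd. An element $(B,B,D)$ of $X$ acts trivially on $W^+$ if and only if $B=\pm 1$ on $U_i$, and this holds for each $i$. One implication is clear, since $U_i \circ U_i = W^+$. For the other, $Bx \circ Bx = x \circ x$ gives $(Bx-x) \circ (Bx+x)=0$ for all $x \in U_i$, and $U_i$ is not the union of two proper subspaces.

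Since $X$ is perfect and faithful on $U=U_1 \oplus U_2$, it follows that $X$ acts nontrivially on $W^+$, and so $X_1 \neq 1$. The only possible involution of $X_1$ is $-1$, so $X_1$ has a subgroup isomorphic to $Q_8$ by Lemma \ref{perfect}(2). This subgroup induces a Klein four-group on $W^+$. Hence some $(B,B,D) \in X$ induces on $W^+$ an involution different from $-1$.

On each $U_i$ we have $B^2=\pm 1$ and $B \neq \pm 1$. If $B^2=1$ on $U_i$, then $X_i$ contains a Baer involution. So $B^2=-1$ on all of $U$. Choose $0 \neq a \in W^{\ast}_+$ with $aD=a$. Then $B$ is an isometry of the elliptic form $\beta_a$, and it is skew-adjoint because $B^{-1}=-B$. By Lemma \ref{adjoint}(1), $\F_p[B]$ is a field of order $p^2$ and $n/2$ is odd. But $U_1$ is a vector space over $\F_p[B]$, so $n/2=\dim U_1$ is even. This contradiction shows that $\tau$ does not exist.

The last assertion follows from Lemma \ref{involutions}, since $|X|$ is even by the Feit--Thompson theorem.
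\end{proof}

\subsection{Step 3} The integer $d=n/2$ is odd, and $X$ preserves the alternating form $\beta_a$ for every $a \in W^{\ast}_-$.

\begin{proof}
By Lemma \ref{perfect}(2), $X$ is generated by subgroups $Q \cong Q_8$. Fix one of them. Its centre is $\{\pm 1\}$, which acts trivially on $W$. So each of $W^{\ast}_+$ and $W^{\ast}_-$ has a basis of common eigenvectors for $Q$, with eigenvalues $\pm 1$. Let $t \in Q$ have order $4$, so that $t^{-1}=-t$ on $U$. If $t$ fixes $a \in W^{\ast}$, then $t$ is skew-adjoint for $\beta_a$. If $t$ sends $a$ to $-a$, then $t$ is self-adjoint for $\beta_a$.

A common eigenvector in $W^{\ast}_+$ is fixed by some $t$ of order $4$. By Lemma \ref{adjoint}(1), $-1$ is not a square in $\F_p$ and $d$ is odd. Thus $\F_p[t]$ is a field of order $p^2$ for every $t \in Q$ of order $4$. By Lemma \ref{adjoint}(2), no such $t$ sends a nonzero $a \in W^{\ast}_-$ to $-a$. So $Q$ acts trivially on $W^{\ast}_-$, and therefore so does $X$.
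\end{proof}

By Lemma \ref{perfect}(2), we may fix a subgroup $Q=\{\pm 1,\pm i,\pm j,\pm k\} \cong Q_8$ of $X$ and an element $g \in X$ inducing on $Q$ an automorphism of order $3$. The linear span of $Q$ in $\End(U)$ is a quaternion algebra over $\F_p$, so it is isomorphic to the matrix algebra $\mathrm{M}_2(\F_p)$. We can therefore write
$$U = \F_p^2 \otimes V, \qquad \dim V = d,$$
with $Q$ acting on the first factor.

\subsection{Step 4} Some element $h \otimes 1$ of $X$, with $h \in \SL(2,p)$, induces on $Q$ an automorphism of order $3$.

\begin{proof}
Let $R$ be the subalgebra of $\End(U)$ spanned by $X$. By Step 3, the adjoint $r^{\ast}$ of an element $r \in R$ with respect to $\beta_a$ is the same for all nonzero $a \in W^{\ast}_-$. Moreover $r^{\ast} \in R$, because the adjoint of an element of $X$ is its inverse.

Let $0 \neq r \in R$ and choose $y=r^{\ast}x \neq 0$. The functionals $\beta_a(y,\cdot)$ with $a \in W^{\ast}_-$ form a space of dimension $d$, since each $\beta_a$ with $a \neq 0$ is nondegenerate. They all vanish on $\ker r$. Hence every nonzero element of $R$ has rank at least $d$.

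Since $R$ contains $\mathrm{M}_2(\F_p) \otimes 1$, we have $R=\mathrm{M}_2(\F_p) \otimes F$ for a subalgebra $F$ of $\End(V)$. If $0 \neq c \in F$ and $e$ is a matrix of rank $1$, then $e \otimes c$ has the same rank as $c$. So $c$ is invertible, and $F$ is a field. Thus $X \leqslant \GL(2,F)$, and in fact $X \leqslant \SL(2,F)$ because $X$ is perfect.

The eight elements $(-1 \pm i \pm j \pm k)/2$ lie in $\SL(2,p)$, and they induce the eight automorphisms of order $3$ of $Q$. Let $h$ be the one that acts as $g$ does. Then $gh^{-1}$ centralizes $Q$, so it is a scalar in $F$. It has determinant $1$, so it is $\pm 1$. Therefore $h=\pm g \in X$.
\end{proof}

\subsection{Step 5} Let $\omega$ be a nonzero alternating form on $\F_p^2$, and put $s_u(x,y)=\omega(x,uy)$ for $u \in \{i,j,k\}$. The forms $s_i,s_j,s_k$ are a basis of the symmetric bilinear forms on $\F_p^2$. Together with $\omega$, they are eigenvectors for $Q$ affording its four distinct linear characters. The element $h$ permutes the three lines $\langle s_i \rangle$, $\langle s_j \rangle$, $\langle s_k \rangle$ cyclically.

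Let $a \in W^{\ast}_+$ be a common eigenvector for $Q$. Then $\beta_a$ equals $\omega \otimes \gamma$ or $s_u \otimes \gamma$, where $\gamma$ is a nondegenerate bilinear form on $V$. In the first case $\gamma$ is alternating, because $\beta_a$ is symmetric. This is impossible since $d$ is odd. In the second case, recall that the space $\{\beta_b : b \in W^{\ast}\}$ is invariant under $X$. By Step 4 it contains $s \otimes \gamma$ for every symmetric form $s$ on $\F_p^2$. Taking $s$ of rank $1$, we obtain a form $\beta_b$ that is nonzero and degenerate.

This contradiction completes the proof of Theorem \ref{mainalg}, and with it the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{commutative}]
Let $\circ$ be commutative. The fixed subplane of a Baer involution contains a flag made of a point off $[\infty]$ and a line not through $(\infty)$. So the involution is conjugate under $E$ to a Baer involution $(A,B,C) \in G$. As noted in the Introduction, it suffices to find a commutative isotope with a Baer involution whose first two components are equal.

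First we check that $m'=m$ for all $m \in M$. Otherwise there is an $m \neq \pm 1$ with $mm'=1$. Then $mx \circ mx = x \circ x$, so $(mx-x) \circ (mx+x)=0$ for all $x$, which is false.

By commutativity $(B,A,C) \in G$, so $(BA,AB,1) \in K$. Hence $B=mA$ with $m \in M$. Write $\overline{c}=AcA$ for $c \in M$. From $B^2=1$ we get $m\overline{m}=1$. If the automorphism $c \mapsto \overline{c}$ is trivial, then $m=\pm 1$ and $(A,A,mC)$ is a Baer involution. Otherwise Hilbert's Theorem 90 gives $m=c/\overline{c}$ for some $c \in M^{\ast}$, so that $Bc=cA$. The isotope $x \ast y = x \circ cy$ is commutative, and
$$Ax \ast Ay = Ax \circ Bcy = C(x \ast y),$$
as required.
\end{proof}

\section{Proof of Theorem \ref{classes}} \label{section_classes}

By Proposition \ref{normalform}, Theorem \ref{classes} is a consequence of the following result.

\begin{thm}
The unitary polarities in $\widehat{G}$ form at most two conjugacy classes under $G$. They are all conjugate if $p=2$ or if $|M|$ is not a square.
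\end{thm}

\begin{proof}
We may assume that the presemifield is Hermitian, with polarity $\delta$. Every polarity centralizes itself and lies outside $G$, so its classes under $G$ and under $\widehat{G}$ are the same. Let $P$ be a Sylow $2$-subgroup of $\widehat{G}$ containing $\delta$. Every unitary polarity is conjugate to one in $P$, and hence to $\delta\rho$ for some $\rho$ in the set
$$I = \{\delta\delta_1\ :\ \delta_1 \in P \mbox{ is a unitary polarity}\}.$$
The elements of $I$ are inverted by $\delta$. If $p=2$, then $I=\{1\}$ by Proposition \ref{product}(1) and we are done. Assume from now on that $p$ is odd.

We claim that $I$ lies in a cyclic group $Z$ inverted by $\delta$. If $\dim_M U$ is even, then $I \subseteq K$ by Proposition \ref{product}(2), and we take for $Z$ the subgroup of elements of $K$ inverted by $\delta$. If $\dim_M U$ is odd, the same proposition shows that $I$ lies in $P_0 = P \cap C_G(K)$. By Lemma \ref{odddim}, $\Delta$ is injective on $P_0$. So $P_0$ is abelian, and its elements inverted by $\delta$ form a subgroup $Z$. These elements have the form $(A,A^{-1},C)$, so $\det A$ alone gives an embedding of $Z$ into $M^{\ast}$. This proves the claim. For $\rho,\kappa \in Z$ we have $\kappa^{-1}(\delta\rho)\kappa = \delta\rho\kappa^2$. Since $|Z:Z^2| \leqslant 2$, there are at most two classes.

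Finally, suppose that $|M|$ is not a square, so that $[M:\F_p]$ is odd. Then $\dim_M U$ is even because $n$ is even. Also $m'=m$ for all $m \in M$, so $Z=K$. Let $\lambda$ be a nonsquare in $\F_p$. It remains a nonsquare in $M$, so the two cosets of $K^2$ in $K$ are represented by $1$ and $\nu=(\lambda,\lambda^{-1},1)$. For $g=(\lambda,1,\lambda) \in G$ we have
$$g^{-1}\delta g = \delta\,(1,\lambda^{-1},\lambda^{-1})(\lambda,1,\lambda) = \delta\nu.$$
Thus $\delta$ and $\delta\nu$ are conjugate, and there is only one class.
\end{proof}

\end{document}
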